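\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fol}{F{\o}lner}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem*{conj*}{Conjecture}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
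\newtheorem{de}[thm]{Definition}
\newtheorem*{de*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On free fields inside von Neumann's continuous ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16E50, 16K40. Secondary: 15A22, 43A07, 46L10.}
\keywords{Continuous Ring; Free Field; Amenability; \fol{} Subspaces; Non-Commutative Rank.}

\begin{abstract}
We show that, over every field $K$, the free skew field embeds into von Neumann's continuous ring $\CM_K$. This disproves Elek's conjecture that all countable-dimensional rank subalgebras of $\CM_K$ are amenable. We also construct a closed subfactor of $\CM_K$ that is not isomorphic to any of von Neumann's rings, so that Connes' theorem on subfactors of the hyperfinite factor has no counterpart in the rank metric. Both results follow from a structure theorem: the distance from a tuple in $\CM_K$ to the set of free tuples equals the supremum of the relative losses of rank that it causes in linear pencils. One step of the proof uses a linear analogue of the maximal \fol{} set lemma for asymptotic expanders.
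\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the range of rings that can be found inside von Neumann's continuous ring. Our starting point is a conjecture of Elek, which predicts that this ring constrains its subrings in the same way as the hyperfinite $\mathrm{II}_1$ factor constrains its subalgebras. We show that it does not. The route goes through a structure theorem for tuples of matrices that almost behave like non-commuting variables. The arguments need little beyond linear algebra.

\subsection{Motivation from von Neumann algebras}
Let $K$ be a field. The embeddings $A\mapsto A\otimes 1_2$ in the chain
\[
 K\subset M_2(K)\subset M_4(K)\subset M_8(K)\subset\cdots
\]
preserve the normalised rank $\rk$. The completion of the union with respect to the metric $\rk(A-B)$ is \emph{von Neumann's continuous ring} $\CM_K$ \cite{vN}. Starting from a division ring $D$ instead, one obtains a ring $\CM_D$. These are the basic examples of \emph{continuous factors} (see Subsection~\ref{ssec:rank}).

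The ring $\CM_K$ is the algebraic counterpart of the hyperfinite $\mathrm{II}_1$ factor $R$, and it satisfies a similar uniqueness theorem \cite{AC}. A central fact about $R$, due to Connes \cite{Connes}, is that all its von Neumann subalgebras are amenable and all its $\mathrm{II}_1$ subfactors are isomorphic to $R$. In particular, $R$ contains no free group factor. For algebras, amenability takes the following form.

\begin{de*}
A $K$-algebra is \emph{amenable} if, for all elements $a_1,\dots,a_k$ and every $\varepsilon>0$, it has a non-zero finite-dimensional subspace $W$ such that
\[
 \dim(W+a_1W+\dots+a_kW)\leq(1+\varepsilon)\dim W.
\]
\end{de*}

A \emph{rank subalgebra} of $\CM_K$ is a von Neumann regular subalgebra, for instance a division subalgebra. Elek proposed the following analogue of Connes' theorem.

\begin{conj*}[{\cite[Conjecture 3 in the arXiv version]{Elek17}}]
Let $K$ be a finite field. Every countable-dimensional amenable rank algebra embeds into $\CM_K$. Conversely, every countable-dimensional rank subalgebra of $\CM_K$ is amenable.
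\end{conj*}

We disprove the second assertion. The first one is not addressed here.

\subsection{Earlier work}
The previous results on subrings of $\CM_K$ are consistent with the conjecture. Elek showed that limits of hyperfinite sequences of representations can be realised in $\CM_K$ \cite{Elek17}, and he recovered $\CM_{\mathbb C}$ from lamplighter groups \cite{Elek16}. More recently, Bachner proved that linear sofic representations of finitely generated amenable domains are hyperfinite \cite{Bachner}. Carderi and Thom found non-abelian free groups among the units of $\CM_K$ for finite fields of odd order \cite{CT}. However, free subgroups and free subalgebras are no obstruction to the conjecture, because they also occur in amenable division algebras.

The natural test case is the \emph{free field} $\CD_g$, the universal division ring of fractions of the free algebra $K\langle x_1,\dots,x_g\rangle$. It is not amenable when $g\geq 2$ \cite{Elek06,Elek17}. It is known to embed into ultraproducts of matrix algebras \cite{Amitsur,Elek17} and, when $K=\mathbb C$, into algebras of operators affiliated with finite von Neumann algebras \cite{Linnell,MSY}. An embedding into $\CM_K$ asks for much more: the approximating matrices have to form a Cauchy sequence, and so they have to stay close to block-diagonal matrices with blocks of bounded size. As far as we know, no non-amenable division subalgebra of $\CM_K$ has been found before.

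\subsection{The main structure result}
A \emph{pencil} is a matrix $L=\sum_i L_ix_i$ of linear forms over $K$. Its rank at a tuple $X$ is at most a number $\rho(L)$, which measures how well the coefficients $L_i$ expand subspaces. The \emph{defect} $\delta(X)$ is the supremum, over pencils of all sizes, of $\rho(L)-\rk L(X)$ divided by the number of rows of $L$. A tuple of defect zero is called \emph{free}. The distance $d(X,Y)$ between two tuples is the rank of the row formed by the differences $X_i-Y_i$ (Definition~\ref{de:defect}).

\begin{alphthm}[Theorem~\ref{thm:structure}]\label{thm:A}
Every finite tuple $X$ in $\CM_K$ satisfies
\[
 \delta(X)=\inf\{d(X,Y)\mid Y\text{ is a free tuple in }\CM_K\}.
\]
In particular, $\CM_K$ contains free tuples of every length.
\end{alphthm}

Theorem~\ref{thm:A} resembles the structure theorem for asymptotic expanders of Khukhro, Li, Vigolo and Zhang \cite{KLVZ}. They turn approximate expansion into genuine expansion by a small modification of the graph, and then obtain the averaging projection as a norm limit. Their key lemma says that the complement of a maximal \fol{} set expands. We use the same lemma for subspaces (Lemma~\ref{lem:complement}). Here it forces the maximal \fol{} subspace of a suitably perturbed pencil to split into tensor products. A bound on the defect then shows that such a subspace causes no loss of rank. The free tuple is obtained as a limit of successive perturbations.

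\begin{rmk}
We also rely on ideas from the theory of non-commutative rank. The invariant $\rho(L)$ and the subspaces that realise it are studied in \cite{FR,IQS}. Estimates related to Lemma~\ref{lem:generic} appear in \cite{Flanders,FR,DM,BJP}. We prove all the statements of this kind that we use.
\end{rmk}

\subsection{Consequences of the Structure Theorem}
Free tuples generate free fields, and this gives our main application.

\begin{alphthm}[Theorem~\ref{thm:embedding}]\label{thm:B}
For every field $K$ and every $g\geq1$, the free field $\CD_g$ embeds into $\CM_K$ as a $K$-algebra.
\end{alphthm}

\begin{alphcor}[Corollary~\ref{cor:elek}]\label{cor:C}
For every finite field $K$, the ring $\CM_K$ has a countable rank subalgebra that is not amenable. Hence Elek's conjecture is false.
\end{alphcor}

One might still hope to save the part of Connes' theorem that concerns subfactors, whose statement does not mention amenability. It fails as well.

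\begin{alphthm}[Theorem~\ref{thm:subfactor}]\label{thm:D}
For every field $K$ there are a closed subalgebra $\CN\subset\CM_K$, which is a continuous factor, and elements $x_1,x_2\in\CN$ such that
\[
 \rk[a,x_1]+\rk[a,x_2]\geq\rk(a)\bigl(1-\rk(a)\bigr)\qquad\text{for all }a\in\CN.
\]
Consequently, $\CN$ is not isomorphic to $\CM_D$ for any division ring $D$.
\end{alphthm}

\begin{rmk}
The inequality in Theorem~\ref{thm:D} is a Cheeger inequality for $\CN$. It rules out the rank version of property $\Gamma$, the invariant with which Murray and von Neumann distinguished free group factors from $R$ \cite{MvN}.
\end{rmk}

\subsection*{Overview}
Section~\ref{sec:prelim} collects what we need on rank algebras, pencils and free fields.

In Section~\ref{sec:structure} we study maximal \fol{} subspaces, construct matrices of small defect and prove Theorem~\ref{thm:A}.

In Section~\ref{sec:amenability} we deduce Theorem~\ref{thm:B} and Corollary~\ref{cor:C}.

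Section~\ref{sec:examples} illustrates these results with examples.

In Section~\ref{sec:subfactors} we construct the subfactor of Theorem~\ref{thm:D}.

Section~\ref{sec:questions} lists some problems that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Throughout, $K$ is an arbitrary field. Algebras are $K$-algebras, and all rings and homomorphisms are unital. We write $\rank$ for the usual rank of a matrix over a division ring, and $e_{pq}$ for matrix units. A family of matrices over a commutative extension of $K$ is \emph{generic} if all their entries are algebraically independent over $K$. The \emph{support} of a subspace $S'\subseteq E\otimes K^m$ is the smallest subspace $S\subseteq E$ with $S'\subseteq S\otimes K^m$.

\subsection{Rank algebras and continuous factors}\label{ssec:rank}
A \emph{rank function} on a ring assigns a number $\rk A\geq 0$ to each rectangular matrix $A$, in such a way that $\rk 1=1$, only zero matrices have rank $0$, and
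\[
 \rk(AB)\leq\min\{\rk A,\rk B\},\qquad
 \rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\geq\rk A+\rk B,
\]
with equality in the second formula when $C=0$. It follows that $\rk(A+B)\leq\rk A+\rk B$.

A \emph{rank algebra} is a von Neumann regular algebra with a rank function. Over a rank algebra, an $s\times s$ matrix $A$ of rank $s$ is invertible. Indeed, if $ABA=A$ then the idempotents $1-AB$ and $1-BA$ have rank zero.

If $D$ is a division ring, then $\rank/n$ is the only rank function on $M_n(D)$. Hence \emph{every homomorphism from $M_n(D)$ to a rank algebra preserves ranks}.

A \emph{continuous factor} is a simple, non-artinian, regular ring that is left and right self-injective. We use the following standard fact \cite[Chapters 19 and 21]{Goodearl}. Let $\CQ$ be the union of a chain $M_{n_1}(D_1)\subset M_{n_2}(D_2)\subset\cdots$, where the $D_k$ are division rings and $n_k\to\infty$. Then the completion of $\CQ$ in its unique rank metric is a continuous factor, and the continuous extension of $\rk$ is the only rank function on this completion. In particular, this applies to
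\[
 \CM_D^\circ=\bigcup_nM_{2^n}(D)
\]
and to its completion $\CM_D$.

Given rank algebras $\CR_\ell$ and a non-principal ultrafilter $\omega$ on $\mathbb N$, their \emph{rank ultraproduct} is the quotient of $\prod_\ell\CR_\ell$ by the ideal of sequences with $\lim_\omega\rk=0$. It is a rank algebra with rank function $\lim_\omega\rk$ \cite[Section 2]{Elek17}.

\subsection{Pencils, \fol{} subspaces and free tuples}
A \emph{pencil} $L\colon E\to F$ is a finite family $(L_i)_{i\in I}$ of linear maps between finite-dimensional $K$-vector spaces. We write it as $L=\sum_iL_ix_i$. For a subspace $S\subseteq E$ we put $LS=\sum_iL_iS$. If $X=(X_i)_{i\in I}$ is a tuple in an algebra, then $L(X)=\sum_iL_i\otimes X_i$ is a matrix over that algebra with $\dim F$ rows and $\dim E$ columns.

\begin{de}
For a pencil $L\colon E\to F$, let
\[
 \rho(L)=\min_{S\subseteq E}\bigl(\codim S+\dim LS\bigr).
\]
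A subspace attaining this minimum is called a \emph{\fol{} subspace} of $L$.
\end{de}

Thus \fol{} subspaces are the ones that minimise $\dim LS-\dim S$. They are also known as maximally shrunk subspaces. Note that $\rho(L)\leq\dim F$, and that $\rho(L)$ does not change if $F$ is enlarged.

\begin{lem}\label{lem:rho}
Let $L\colon E\to F$ be a pencil.
\begin{enumerate}
\item Let $S\subseteq E$ and $T\subseteq F$ be subspaces, and let $\bar L\colon S\to(LS+T)/T$ be the induced pencil. Then $\rho(L)\leq\codim S+\dim T+\rho(\bar L)$.
\item We have $\rho(L\oplus L)\geq2\rho(L)$.
\item Let $\Omega=K(t_1,\dots,t_\nu)$ be a rational function field. If $S\subseteq E\otimes\Omega$ and $T\subseteq F\otimes\Omega$ are $\Omega$-subspaces with $L_iS\subseteq T$ for all $i$, then $\rho(L)\leq\codim_\Omega S+\dim_\Omega T$.
\item Every tuple $X$ in a rank algebra satisfies $\rk L(X)\leq\rho(L)$.
\end{enumerate}
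\end{lem}
\begin{proof}
(1) Every $S'\subseteq S$ satisfies $\dim LS'\leq\dim T+\dim\bar LS'$.

(2) Given $S\subseteq E\oplus E$, let $S_1$ be its intersection with the first summand and $S_2$ its projection to the second. Then $\dim S=\dim S_1+\dim S_2$, while $\dim(L\oplus L)S\geq\dim LS_1+\dim LS_2$.

(3) We remove one indeterminate at a time, so write $\Omega=K'(t)$. The intersections of $S$ and $T$ with $E\otimes K'[t]$ and $F\otimes K'[t]$ are direct summands. Setting $t=0$ therefore gives subspaces over $K'$ that have the same dimensions as $S$ and $T$ and satisfy the same inclusions.

(4) In bases adapted to $S$ and $LS$, the non-zero entries of $L(X)$ are covered by $\codim S$ columns and $\dim LS$ rows.
\end{proof}

\begin{de}\label{de:defect}
Let $X$ and $Y$ be tuples indexed by $I$ in a rank algebra. The \emph{defect} $\delta(X)\in[0,1]$ is the least $\delta\geq 0$ such that
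\[
 \rk L(X)\geq\rho(L)-\delta\dim F
\]
for every pencil $L\colon E\to F$ indexed by $I$. The tuple $X$ is \emph{free} if $\delta(X)=0$. We say that $X_1,\dots,X_g$ are \emph{free variables} if the tuple $(1,X_1,\dots,X_g)$ is free.

The \emph{distance} $d(X,Y)$ is the rank of the row matrix $(X_i-Y_i)_{i\in I}$.
\end{de}

The distance is a metric, and it lies between the maximum and the sum of the numbers $\rk(X_i-Y_i)$. The matrix $L(X)-L(Y)$ factors through the direct sum of $\dim F$ copies of the row $(X_i-Y_i)_i$. Therefore
\begin{equation}\label{eq:lipschitz}
 |\delta(X)-\delta(Y)|\leq d(X,Y).
\end{equation}
The defect does not change when all the $X_i$ are multiplied on the left by the same invertible element. Any subfamily of a family of free variables again consists of free variables.

\subsection{Free fields}
An $s\times s$ matrix over $K\langle x_1,\dots,x_g\rangle$ is \emph{full} if it is not the product of an $s\times(s-1)$ matrix and an $(s-1)\times s$ matrix. We need two facts about the free field $\CD_g$, both due to Cohn \cite[Chapter 7]{Cohn}.
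\begin{itemize}
\item[(F1)] The division ring $\CD_g$ is the universal localisation of $K\langle x_1,\dots,x_g\rangle$ at the set of full matrices. That is, full matrices are invertible over $\CD_g$, and every homomorphism that makes them all invertible extends to $\CD_g$.
\item[(F2)] Given elements $X_1,\dots,X_g$ of a division algebra $D$, there are a local subring $\CO\subseteq\CD_g$ containing $K\langle x_1,\dots,x_g\rangle$ and a $K$-homomorphism $\CO\to D$ with $x_i\mapsto X_i$, whose kernel is the maximal ideal of $\CO$.
\end{itemize}
The homomorphism in (F2) is called a \emph{specialisation}. A square matrix over $\CO$ with invertible image is invertible over $\CO$. Hence specialisation cannot increase the rank of a matrix. In view of Lemma~\ref{lem:rho}(4), \emph{elements of $\CO$ that specialise to free variables are themselves free variables}.

\begin{prop}\label{prop:free.field}
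If $X_1,\dots,X_g$ are free variables in a rank algebra $\CR$, then $x_i\mapsto X_i$ extends to an embedding $\CD_g\to\CR$.
\end{prop}
\begin{proof}
Let $A$ be a full matrix. We apply Higman's linearisation, that is, we repeatedly use elementary operations to pass from $\left(\begin{smallmatrix}a+bc&0\\0&1\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$. This gives an integer $k$, invertible matrices $P,Q$ over the free algebra and a square pencil $L$ such that
\[
 P(A\oplus1_k)Q=L(1,x_1,\dots,x_g).
\]
This matrix is invertible over $\CD_g$, so $\rho(L)$ equals its size by Lemma~\ref{lem:rho}(4). By freeness, $L(1,X_1,\dots,X_g)$ has full rank and is thus invertible over $\CR$. Hence $A(X_1,\dots,X_g)$ is invertible. By (F1) we obtain a homomorphism $\CD_g\to\CR$, which is injective because $\CD_g$ is a division ring.
\end{proof}

\section{Structure theorem for tuples of small defect}\label{sec:structure}

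The aim of this section is to show that the defect of a tuple can be removed by a perturbation no larger than the defect itself. We begin with the linear version of the maximal \fol{} set argument. We then produce matrices of small defect, which serve as the entries of the perturbation.

\subsection{Maximal \fol{} subspaces}
Every pencil has a \fol{} subspace that is maximal with respect to inclusion. The following is the analogue of \cite[Lemma 3.1]{KLVZ}.

\begin{lem}\label{lem:complement}
Let $S$ be a maximal \fol{} subspace of a pencil $L$. Then every subspace $S'\supsetneq S$ satisfies $\dim(LS'/LS)>\dim(S'/S)$.
\end{lem}
\begin{proof}
Otherwise $\dim LS'-\dim S'\leq\dim LS-\dim S$, and $S'$ is a larger \fol{} subspace.
\end{proof}

A single linear map cannot increase dimensions. Because of this, Lemma~\ref{lem:complement} determines the shape of a maximal \fol{} subspace whenever all variables but one act on separate summands.

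\begin{cor}\label{cor:splitting}
Let $E=E_1\oplus\dots\oplus E_k$, and let $L=Ct+L^1+\dots+L^k$ be a pencil on $E$. Suppose that the pencils $L^j$ involve disjoint sets of variables, none of which contains $t$, and that $L^j$ vanishes on $E_{j'}$ for $j'\neq j$. Then every maximal \fol{} subspace of $L$ has the form $S_1\oplus\dots\oplus S_k$, where $S_j\subseteq E_j$ contains every subspace $S_j'\subseteq E_j$ with $L^jS_j'\subseteq L^jS_j$.
\end{cor}
\begin{proof}
Let $S$ be a maximal \fol{} subspace, and let $S_j$ be the largest subspace of $E_j$ with $L^jS_j\subseteq L^jS$. It contains the projection of $S$ to $E_j$. Hence $L^jS_j=L^jS$, and $S'=S_1\oplus\dots\oplus S_k$ contains $S$. Since the sets of variables are disjoint, we have $LS=CS+\sum_jL^jS$ and $LS'=LS+CS'$. It follows that $\dim(LS'/LS)\leq\dim(S'/S)$. By Lemma~\ref{lem:complement}, $S'=S$.
\end{proof}

\subsection{Matrices of small defect}
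What matters in the next two results is that the estimates do not depend on the size of the pencil. The proof of the first combines the argument of Flanders \cite{Flanders} with the rectangular blow-ups of Derksen and Makam \cite{DM}.

\begin{lem}\label{lem:generic}
Let $G$ be a generic tuple of $\ell\times\ell$ matrices. Then every pencil $L$ satisfies
\[
 \rk L(G)\geq\bigl(1-(2\ell)^{-1/2}\bigr)\rho(L).
\]
\end{lem}
\begin{proof}
Fix $L\colon E\to F$. For $p,q\geq0$, let $r(p,q)$ be the ordinary rank of $A=\sum_iL_i\otimes G_i$, where now the $G_i$ are generic $p\times q$ matrices. We claim that
\begin{equation}\label{eq:recursion}
 2r(p,q)\geq\rho(L)+r(p-1,q)+r(p,q-1)\qquad\text{for }p,q\geq1.
\end{equation}
Let $\Omega$ be the field generated over $K$ by the entries of the $G_i$. We view $A$ as a map $(E\otimes\Omega)^q\to(F\otimes\Omega)^p$. Let $S\subseteq E\otimes\Omega$ be the projection of $\ker A$ to the last summand, and let $T\subseteq F\otimes\Omega$ be the intersection of $\im A$ with the last summand. Deleting the last block column or the last block row of $A$, we see that
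\[
 \codim S=r(p,q)-r(p,q-1),\qquad\dim T=r(p,q)-r(p-1,q).
\]
Let $\xi\in\ker A$, and let $\partial$ be the partial derivative with respect to the $(p,q)$ entry of $G_i$. Differentiating $A\xi=0$ gives $(L_i\otimes e_{pq})\xi=-A\,\partial\xi\in\im A$. Thus $L_iS\subseteq T$ for every $i$, and \eqref{eq:recursion} follows from Lemma~\ref{lem:rho}(3).

Now put
\[
 f(p,q)=\tfrac12\Bigl(p+q-\sqrt{(p-q)^2+p+q}\Bigr).
\]
Then $f(p,q)\leq0$ when $pq=0$. For $p,q\geq1$, the two numbers $(p-q\pm1)^2+p+q-1$ have average $(p-q)^2+p+q$. So the concavity of the square root gives
\[
 2f(p,q)\leq1+f(p-1,q)+f(p,q-1).
\]
By \eqref{eq:recursion} and induction on $p+q$, we obtain $r(p,q)\geq\rho(L)f(p,q)$. Finally, $f(\ell,\ell)=\ell-\sqrt{\ell/2}$.
\end{proof}

\begin{prop}\label{prop:small.defect}
Let $I$ be a finite set with a distinguished element $0$, and let $\eta>0$. There is a tuple $(Z_i)_{i\in I}$ in $\CM_K^\circ$ with $Z_0=1$ and $\delta(Z)\leq\eta$.
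\end{prop}
\begin{proof}
Let $J$ be the nilpotent Jordan block of size $N$. For matrices $A,B$ of the same shape over any field $K'$, we have
\begin{equation}\label{eq:jordan}
 \rank(A\otimes1_N+B\otimes J)\geq(N-1)\rank_{K'(t)}(A+tB).
\end{equation}
To see this, let $f_1,\dots,f_s$ be the non-zero invariant factors of $A+tB$ over $K'[t]$. Their product divides a non-zero $s\times s$ minor, so $\sum_j\deg f_j\leq s$. The left-hand side of \eqref{eq:jordan} equals $\sum_j\rank f_j(J)$, and $\rank f_j(J)\geq N-\deg f_j$.

Let $\ell$ and $N$ be powers of $2$. Take a tuple of $\ell\times\ell$ matrices whose $\nu=|I|\ell^2$ entries are distinct indeterminates, and add the identity to the matrix of index $0$. The resulting tuple $G$ is generic. We substitute $J$ for the indeterminates one after another, using a new tensor factor each time. This gives a tuple $Z'$ of matrices over $K$ of size $\ell N^\nu$.

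For any pencil $L$, the entries of $L(G)$ have degree at most one in the indeterminates, and this remains true after each substitution. So \eqref{eq:jordan} applies at every step. Together with Lemma~\ref{lem:generic}, it yields
\[
 \rk L(Z')\geq(1-1/N)^\nu\bigl(1-(2\ell)^{-1/2}\bigr)\rho(L).
\]
Choosing first $\ell$ and then $N$ large, we get $\delta(Z')\leq\eta$. The matrix $Z_0'-1$ is an $\ell\times\ell$ array of commuting nilpotent matrices, hence is nilpotent. So $Z_0'$ is invertible, and we take $Z_i=(Z_0')^{-1}Z_i'$.
\end{proof}

\subsection{Removing the defect}
The next proposition is the main step. The cost of the perturbation depends on the old defect, whereas the new defect can be made as small as we wish.

\begin{prop}\label{prop:repair}
Let $Z$ be a finite tuple in $\CM_K^\circ$ and let $\eta>0$. There is a tuple $Z'$ in $\CM_K^\circ$ such that $\delta(Z')\leq\eta$ and $d(Z,Z')\leq\delta(Z)+\eta$.
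\end{prop}
\begin{proof}
View $Z$ as a tuple in $M_m(K)$, where $m$ is a power of $2$ with $1/m\leq\eta$. Choose an integer $1\leq r\leq m$ such that
\[
 \delta(Z)\leq r/m\leq\delta(Z)+\eta.
\]
Let $U$ be an $m\times r$ matrix, and let $V_i$ be $r\times m$ matrices, whose entries are distinct variables. Let $t$ be one more variable. Given a pencil $L\colon E\to F$ with $\dim F=a$, consider the pencil
\[
 \tilde L=\begin{pmatrix}L(Z)\,t&1_F\otimes U\\ \sum_iL_i\otimes V_i&-t\end{pmatrix}\colon
 (E\otimes K^m)\oplus(F\otimes K^r)\longrightarrow(F\otimes K^m)\oplus(F\otimes K^r).
\]
We claim that
\begin{equation}\label{eq:repair}
 \rho(\tilde L)\geq m\rho(L)+ra.
\end{equation}

Corollary~\ref{cor:splitting} applies with $L^1=\sum_iL_i\otimes V_i$ and $L^2=1_F\otimes U$. Let $\tilde S=S_1\oplus S_2$ be a maximal \fol{} subspace of $\tilde L$, and let $S\subseteq E$ and $T\subseteq F$ be the supports of $S_1$ and $S_2$. The coefficients of $L^1$ are all the maps $L_i\otimes e_{qp}$, and those of $L^2$ are all the maps $1_F\otimes e_{pq}$. Hence
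\[
 L^1S_1=LS\otimes K^r=L^1(S\otimes K^m),\qquad L^2S_2=T\otimes K^m=L^2(T\otimes K^r).
\]
By Corollary~\ref{cor:splitting}, it follows that $S_1=S\otimes K^m$ and $S_2=T\otimes K^r$. Therefore
\[
 \tilde L\tilde S=\bigl(L(Z)(S\otimes K^m)+T\otimes K^m\bigr)\oplus\bigl((LS+T)\otimes K^r\bigr).
\]
Let $\bar L\colon S\to(LS+T)/T$ be the induced pencil, and let $\bar a$ be the dimension of its target. Counting dimensions, we find
\begin{align*}
 \rho(\tilde L)&=m\codim S+r(a-\dim T)+\bigl(m\dim T+\rank\bar L(Z)\bigr)+r(\dim T+\bar a)\\
 &=m(\codim S+\dim T)+\rank\bar L(Z)+r\bar a+ra.
\end{align*}
Since $\delta(Z)\leq r/m$, we have $\rank\bar L(Z)+r\bar a\geq m\rho(\bar L)$. Now \eqref{eq:repair} follows from Lemma~\ref{lem:rho}(1).

By Proposition~\ref{prop:small.defect}, we can assign values in some $M_n(K)$, with $n$ a power of $2$, to $t$ and to the entries of $U$ and the $V_i$, in such a way that $t=1$ and the whole tuple has defect at most $\eta/2$. This assignment does not depend on $L$. With these values, put
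\[
 Z_i'=Z_i\otimes1_n+UV_i\in M_{mn}(K).
\]
The row $(Z_i'-Z_i\otimes 1_n)_i$ factors through $U$, so $d(Z,Z')\leq r/m$.

Taking the Schur complement of the lower right block, we see that the value of $\tilde L$, as a matrix over $M_n(K)$, has rank $m\rk L(Z')+ra$. The target of $\tilde L$ has dimension $a(m+r)\leq2am$. Hence \eqref{eq:repair} gives
\[
 m\rk L(Z')+ra\geq\rho(\tilde L)-\eta am\geq m\rho(L)+ra-\eta am.
\]
Thus $\rk L(Z')\geq\rho(L)-\eta a$ for every $L$, as required.
\end{proof}

\begin{thm}[Structure Theorem]\label{thm:structure}
Every finite tuple $X$ in $\CM_K$ satisfies
\[
 \delta(X)=\inf\{d(X,Y)\mid Y\text{ is a free tuple in }\CM_K\}.
\]
\end{thm}
\begin{proof}
By \eqref{eq:lipschitz}, we have $\delta(X)\leq d(X,Y)$ for every free tuple $Y$.

For the converse, fix $\varepsilon>0$ and choose a tuple $Z^0$ in $\CM_K^\circ$ with $d(X,Z^0)\leq\varepsilon$. Then $\delta(Z^0)\leq\delta(X)+\varepsilon$. Proposition~\ref{prop:repair} provides tuples $Z^1,Z^2,\dots$ in $\CM_K^\circ$ with
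\[
 \delta(Z^k)\leq2^{-k}\varepsilon,\qquad d(Z^{k-1},Z^k)\leq\delta(Z^{k-1})+2^{-k}\varepsilon.
\]
The distances $d(Z^{k-1},Z^k)$ sum to at most $\delta(X)+3\varepsilon$. So the sequence converges to a tuple $Y$ in $\CM_K$ with $d(X,Y)\leq\delta(X)+4\varepsilon$. By \eqref{eq:lipschitz} again, $\delta(Y)=0$.
\end{proof}

\begin{rmk}
This is where matrices and graphs part ways. If a few edges of a disjoint union of small graphs are changed, most of the components are untouched and remain \fol{} sets. The matrix $Z_i\otimes1_n$ is also a direct sum of small blocks. However, the perturbation $UV_i$ can be non-zero on every one of these blocks, even though its rank is small.
\end{rmk}

\section{Failure of amenability}\label{sec:amenability}

We can now prove the embedding theorem.

\begin{thm}\label{thm:embedding}
For every field $K$ and every $g\geq1$, the free field $\CD_g$ embeds into $\CM_K$ as a $K$-algebra.
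\end{thm}
\begin{proof}
By Theorem~\ref{thm:structure}, there is a free tuple $(Y_0,\dots,Y_g)$ in $\CM_K$. The $1\times1$ pencil $x_0$ shows that $\rk Y_0=1$, so $Y_0$ is invertible. The elements $Y_0^{-1}Y_1,\dots,Y_0^{-1}Y_g$ are then free variables, and Proposition~\ref{prop:free.field} applies.
\end{proof}

The embedding preserves ranks. In particular, \emph{the generators $x_1,\dots,x_g$ of $\CD_g$ are free variables}. This recovers a theorem of Fortin and Reutenauer \cite{FR}, which we use from now on.

The non-amenability of the free field is due to Elek \cite{Elek06,Elek17}. We include a short proof, which is another application of Lemma~\ref{lem:complement}.

\begin{prop}\label{prop:isoperimetry}
Every non-zero finite-dimensional $K$-subspace $W\subset\CD_g$ satisfies
\[
 \dim(W+x_1W+\dots+x_gW)\geq g\dim W+1.
\]
\end{prop}
\begin{proof}
Put $x_0=1$ and $x=(x_0,\dots,x_g)$. Let $w$ be a column whose entries $w_1,\dots,w_n$ form a basis of $W$. Let $a$ be the dimension of the space of $K$-linear relations among the $(g+1)n$ elements $x_iw_j$. We must show that $a\leq n-1$.

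A basis of the space of relations forms the rows of a pencil $L\colon K^n\to K^a$ with $L(x)w=0$. These rows are linearly independent, so $LK^n=K^a$.

Let $S$ be a maximal \fol{} subspace of $L$, and let $\bar L\colon K^n/S\to K^a/LS$ be the induced pencil. By Lemma~\ref{lem:complement}, $\rho(\bar L)=\dim(K^n/S)$. Since $x$ is free, $\bar L(x)$ is injective on $(K^n/S)\otimes\CD_g$. It kills the image of $w$, so $w\in S\otimes\CD_g$. As the entries of $w$ are linearly independent over $K$, this forces $S=K^n$. Therefore
\[
 a=\dim LK^n=\rho(L)=\rank L(x)\leq n-1,
\]
where the last inequality holds because $L(x)w=0$.
\end{proof}

\begin{cor}\label{cor:elek}
For every finite field $K$, the ring $\CM_K$ has a countable rank subalgebra that is not amenable.
\end{cor}
\begin{proof}
The free field $\CD_2$ is countable, and it is regular because it is a division ring. It embeds into $\CM_K$ by Theorem~\ref{thm:embedding}, and it is not amenable by Proposition~\ref{prop:isoperimetry}.
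\end{proof}

The following strengthening of Theorem~\ref{thm:embedding} is needed in Section~\ref{sec:subfactors}.

\begin{cor}\label{cor:MD}
For every $g\geq1$ there is a rank-preserving embedding $\CM_{\CD_g}\to\CM_K$.
\end{cor}
\begin{proof}
The algebra $\CM_K^\circ$ is an infinite tensor product of copies of $M_2(K)$. The closure of the product of the even factors is a copy of $\CM_K$, so it contains a copy of $\CD_g$. This copy commutes with the odd factors. We thus obtain compatible homomorphisms $M_{2^n}(\CD_g)\to\CM_K$. They preserve ranks, and hence extend to the completion.
\end{proof}

\section{Some examples}\label{sec:examples}

The first example is the classical construction that Proposition~\ref{prop:repair} generalises.

\begin{example}
Let $J_N$ be the nilpotent Jordan block of size $N$. Since $(1,t)$ is free in $\CD_1=K(t)$, inequality \eqref{eq:jordan} shows that the pair $(1,J_N)$ has defect at most $1/N$. A perturbation of rank one joins the two Jordan blocks of $J_N\otimes1_2$ into a single block, and so halves this bound. Iterating, we obtain a Cauchy sequence whose limit generates a copy of $K(t)$ in $\CM_K$.
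\end{example}

With more variables, there are obstructions that involve no eigenvalues.

\begin{example}
Consider the pencil
\[
 L=\begin{pmatrix}0&x_0&x_1\\-x_0&0&x_2\\-x_1&-x_2&0\end{pmatrix}.
\]
Taking a Schur complement gives $\rk L(1,X_1,X_2)=2+\rk[X_1,X_2]$. Evaluating in $\CD_2$, we see that $\rho(L)=3$. Hence, if $X_1$ and $X_2$ commute, the tuple $(1,X_1,X_2)$ is at distance at least $1/3$ from every free tuple. In contrast, the tuples of Proposition~\ref{prop:small.defect} also satisfy polynomial identities, but by Theorem~\ref{thm:structure} they can be arbitrarily close to free tuples.
\end{example}

\begin{example}
Let $F_g$ be the free group of rank $g$. Linnell \cite{Linnell} showed that the division closure of $\mathbb C[F_g]$ in the algebra of affiliated operators is the free field. By Theorem~\ref{thm:embedding}, there is therefore a homomorphism $\mathbb C[F_g]\to\CM_{\mathbb C}$ under which the rank of every matrix equals its von Neumann rank. For $g\geq2$ this has no analogue for traces, since the canonical trace of $F_g$ cannot be realised in the hyperfinite $\mathrm{II}_1$ factor.
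\end{example}

\section{Subfactors without almost central idempotents}\label{sec:subfactors}

The factor of Theorem~\ref{thm:D} is the closure of a chain of matrix algebras over free fields. At each step of the chain, every variable becomes a $2\times2$ matrix of new variables. The following lemma allows us to build such a chain inside $\CM_{\CD_g}$.

\begin{lem}\label{lem:conjugation}
Suppose that $x_1,\dots,x_h$ and the four entries of a $2\times2$ matrix $W$ are free variables in a division algebra. Then $W$ is invertible, and the $4h$ entries of the matrices $W^{-1}x_iW$ are free variables.
\end{lem}
\begin{proof}
We first work in the free field on elements $y_0,\dots,y_h$ and the entries of two $2\times2$ matrices $P=(p_{\alpha\gamma})$ and $Q=(q_{\gamma\beta})$. We claim that the entries of the matrices $Y_i=Py_iQ$, for $0\leq i\leq h$, are free variables.

Let $L=L_*t+\sum L_{i\alpha\beta}x_{i\alpha\beta}$ be a pencil from $E$ to $F$. Write $L(1,Y)$ for its value at $t=1$ and $x_{i\alpha\beta}=(Y_i)_{\alpha\beta}$. Put $E'=E\otimes K^2$ and $F'=F\otimes K^2$, and define three pencils as follows.
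\begin{itemize}
\item In $L'\colon E'\to F'$, the coefficient of $y_i$ is $\sum_{\alpha,\beta}L_{i\alpha\beta}\otimes e_{\alpha\beta}$.
\item In $\mathsf Q\colon E\to E'\oplus E'$, the coefficient of $q_{\gamma\beta}$ sends $\xi$ to the vector $\xi\otimes e_\beta$ in the $\gamma$-th summand.
\item In $\mathsf P\colon F'\oplus F'\to F$, the coefficient of $p_{\alpha\gamma}$ extracts the $e_\alpha$-component from the $\gamma$-th summand.
\end{itemize}
Let $L''=L'\oplus L'$, so that $L(1,Y)=L_*+\mathsf PL''\mathsf Q$. Consider the pencil
\[
 \tilde L=\begin{pmatrix}\mathsf Q&-t&0\\0&L''&-t\\L_*t&0&\mathsf P\end{pmatrix}.
\]
Its value at $t=1$ has rank $4\dim E+4\dim F+\rank L(1,Y)$. This number equals $\rho(\tilde L)$, because the generators of a free field are free variables.

By Corollary~\ref{cor:splitting}, $\tilde L$ has a \fol{} subspace of the form $S\oplus S_2\oplus S_3$. Its image is
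\[
 (\mathsf QS+S_2)\oplus(L''S_2+S_3)\oplus T,\qquad\text{where }T=L_*S+\mathsf PS_3.
\]
Put $u=\dim\bigl((\mathsf QS+S_2)/S_2\bigr)$ and $v=\dim\bigl((L''S_2+S_3)/S_3\bigr)$. Comparing the two expressions for $\rho(\tilde L)$, we obtain
\begin{equation}\label{eq:cut}
 \rank L(1,Y)=\codim S+\dim T+u+v.
\end{equation}

Let $\bar L\colon S\to F/T$ and $\bar L'\colon S\otimes K^2\to(F/T)\otimes K^2$ be the pencils induced by $L$ and $L'$. Note that $\mathsf QS=(S\otimes K^2)^{\oplus2}$ and $S_3\subseteq(T\otimes K^2)^{\oplus2}$. The subspace $\mathsf QS\cap S_2$ has codimension $u$ in $\mathsf QS$, and its image under $\bar L'\oplus\bar L'$ has dimension at most $v$. By Lemma~\ref{lem:rho}(2), it follows that $2\rho(\bar L')\leq u+v$.

On the other hand, $\rho(\bar L)\leq2\rho(\bar L')$. Indeed, given $S'\subseteq S\otimes K^2$, the subspace $S''=\{\xi\in S\mid\xi\otimes K^2\subseteq S'\}$ has codimension at most $2\codim S'$ in $S$. The coefficient of $t$ in $\bar L$ is zero, so $\bar LS''$ lies in the support of $\bar L'S'$, which has dimension at most $2\dim\bar L'S'$.

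Combining these bounds with \eqref{eq:cut} and Lemma~\ref{lem:rho}(1), we get
\[
 \rank L(1,Y)\geq\codim S+\dim T+\rho(\bar L)\geq\rho(L).
\]
This proves the claim.

We finish with two applications of (F2). By the claim and Proposition~\ref{prop:free.field}, the entries of $Y_0,\dots,Y_h$ generate a free field. Consider the specialisation that sends $Y_0$ to the identity and fixes $Y_1,\dots,Y_h$. It shows that $Y_0$ is invertible and that the entries of
\[
 Y_0^{-1}Y_i=Q^{-1}(y_0^{-1}y_i)Q,\qquad1\leq i\leq h,
\]
are free variables. Likewise, the $x_i$ and the entries of $W$ generate a free field. Its specialisation $x_i\mapsto y_0^{-1}y_i$, $W\mapsto Q$ gives the lemma.
\end{proof}

The Cheeger inequality comes from the usual parameter count which shows that generic matrices are dimension expanders (see \cite{Reineke} for sharp results).

\begin{lem}\label{lem:cheeger}
Let $(G_1,G_2)$ be a generic pair in $M_N(\Omega)$, where $\Omega$ is a commutative field containing $K$. Then every $a\in M_N(\Omega)$ satisfies
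\[
 \rk[a,G_1]+\rk[a,G_2]\geq\rk(a)\bigl(1-\rk(a)\bigr).
\]
\end{lem}
\begin{proof}
We may assume that $\Omega$ is algebraically closed. Let $S=\im a$ and $s=\dim S$, and let $b_i$ be the rank of the map $S\to\Omega^N/S$ induced by $G_i$. Then $b_i\leq\rank[a,G_i]$.

Consider the variety of triples $(S',A_1,A_2)$, where $S'$ is an $s$-dimensional subspace and $A_i$ is an $N\times N$ matrix inducing a map $S'\to\Omega^N/S'$ of rank at most $b_i$. Its dimension is
\[
 s(N-s)+2N^2-\sum_{i=1}^2(s-b_i)(N-s-b_i).
\]
Its projection to the space of pairs is closed, is defined over $K$ and contains a generic pair. So the projection is onto, and the dimension is at least $2N^2$. Since $(s-b_i)(N-s-b_i)\geq s(N-s)-b_iN$, we conclude that $(b_1+b_2)N\geq s(N-s)$.
\end{proof}

\begin{thm}\label{thm:subfactor}
For every field $K$ there are a closed subalgebra $\CN\subset\CM_K$, which is a continuous factor, and elements $x_1,x_2\in\CN$ such that
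\begin{equation}\label{eq:cheeger}
 \rk[a,x_1]+\rk[a,x_2]\geq\rk(a)\bigl(1-\rk(a)\bigr)\qquad\text{for all }a\in\CN.
\end{equation}
The ring $\CN$ is not isomorphic to $\CM_D$ for any division ring $D$.
\end{thm}
\begin{proof}
Put $\CD=\CD_8$. By Corollary~\ref{cor:MD}, it is enough to find $\CN$ inside $\CM_\CD$.

\emph{The construction.} We define disjoint finite families $\mathbf y_n$ and $\mathbf z_n$ in $\CD$ whose union consists of free variables. Let $\mathbf y_0=\{x_1,x_2\}$, and let $\mathbf z_0$ consist of the other six generators. Given $\mathbf y_n$ and $\mathbf z_n$, form a $2\times2$ matrix $W_n$ from four members of $\mathbf z_n$. Let $\mathbf y_{n+1}$ consist of the entries of the matrices $W_n^{-1}yW_n$ with $y\in\mathbf y_n$. Define $\mathbf z_{n+1}$ in the same way from the unused members of $\mathbf z_n$. Lemma~\ref{lem:conjugation} shows that these are again free variables. The process never stops, because $|\mathbf z_{n+1}|=4(|\mathbf z_n|-4)\geq6$.

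Let $\CE_n\subset\CD$ be the division algebra generated by $\mathbf y_n$. The elements $e\in\CE_n$ with $W_n^{-1}eW_n\in M_2(\CE_{n+1})$ form a subalgebra that contains $\mathbf y_n$ and is closed under inverses. Hence
\begin{equation}\label{eq:inclusion}
 W_n^{-1}\CE_nW_n\subseteq M_2(\CE_{n+1}).
\end{equation}
Define invertible matrices $H_n\in M_{2^n}(\CD)$ by $H_0=1$ and $H_{n+1}=(H_n\otimes1_2)(1_{2^n}\otimes W_n)$, and put
\[
 \CQ_n=H_nM_{2^n}(\CE_n)H_n^{-1}\subseteq\CM_\CD^\circ.
\]
Conjugating $A\otimes1_2$ by $1_{2^n}\otimes W_n$ replaces each entry $e$ of $A$ with the block $W_n^{-1}eW_n$. So \eqref{eq:inclusion} gives $\CQ_n\subseteq\CQ_{n+1}$. For the same reason, the entries of the two matrices $H_n^{-1}x_1H_n$ and $H_n^{-1}x_2H_n$ are precisely the $2\cdot4^n$ members of $\mathbf y_n$. Let $\CN$ be the closure of $\bigcup_n\CQ_n$. It contains $x_1$ and $x_2$, and it is a continuous factor by Subsection~\ref{ssec:rank}.

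\emph{The inequality.} By continuity, it suffices to prove \eqref{eq:cheeger} for $a\in\CQ_n$. For each $\ell$, take generic $\ell\times\ell$ matrices $G_0$ and $(G_y)_{y\in\mathbf y_n}$ over a field $\Omega_\ell$. The matrices $G_0^{-1}G_y$ are again generic. By Lemma~\ref{lem:generic}, their classes in a rank ultraproduct $\CU$ of the algebras $M_\ell(\Omega_\ell)$ are free variables. Proposition~\ref{prop:free.field} then gives an embedding $\CE_n\to\CU$, and hence a rank-preserving embedding
\[
 \CQ_n\cong M_{2^n}(\CE_n)\longrightarrow M_{2^n}(\CU).
\]
The images of $x_1$ and $x_2$ are represented by generic pairs of matrices of size $2^n\ell$. We apply Lemma~\ref{lem:cheeger} to these pairs and to representatives of the image of $a$. Passing to the limit gives \eqref{eq:cheeger}.

\emph{Non-isomorphism.} Let $D$ be a division ring and let $b_1,b_2\in\CM_D$. Choose $b_1',b_2'$ in some $M_{2^n}(D)$ with $\rk(b_i-b_i')<1/16$. The idempotent $e=1_{2^n}\otimes e_{11}\in M_{2^{n+1}}(D)$ has rank $1/2$ and commutes with $b_1'$ and $b_2'$. Hence
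\[
 \rk[e,b_1]+\rk[e,b_2]<\tfrac14=\rk(e)\bigl(1-\rk(e)\bigr).
\]
So no pair in $\CM_D$ satisfies \eqref{eq:cheeger}. Since $\CM_D$ has a unique rank function, any ring isomorphism $\CM_D\to\CN$ would preserve ranks. Therefore no such isomorphism exists.
\end{proof}

\begin{rmk}
The subalgebras $H_nM_{2^n}(K)H_n^{-1}$ form a chain in $\CN$, and the closure of their union is a copy of $\CM_K$. Thus each of the non-isomorphic factors $\CN$ and $\CM_K$ embeds into the other.
\end{rmk}

\section{Questions and comments}\label{sec:questions}

Since amenability does not describe the division subalgebras of $\CM_K$, one would like a condition that does. Any such subalgebra embeds into a rank ultraproduct of matrix algebras over $K$.

\begin{qu}
Does every countable-dimensional division subalgebra of a rank ultraproduct of matrix algebras over $K$ embed into $\CM_K$?
\end{qu}

Our method exploits the fact that free tuples have the largest possible ranks, so that a perturbation only has to destroy relations. For other division algebras it would also have to create them.

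By Corollary~\ref{cor:MD}, each of the factors $\CM_K$ and $\CM_{\CD_g}$ embeds into the other. Both have almost central idempotents, so the argument of Theorem~\ref{thm:subfactor} does not separate them.

\begin{qu}
Is $\CM_{\CD_g}$ isomorphic to $\CM_K$ when $g\geq2$?
\end{qu}

Finally, Theorem~\ref{thm:structure} computes the distance to the free tuples, but our proof only produces free tuples that come arbitrarily close to realising it.

\begin{qu}
Is the infimum in Theorem~\ref{thm:structure} always attained?
\end{qu}

\end{document}
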